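\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Ht}{\widetilde{H}}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\Rise}{\mathrm{Rise}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\dinv}{\mathrm{dinv}}

\title{A short proof of the Delta Conjecture when $q=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Delta Conjecture, Macdonald polynomials, parking functions}
\subjclass[2020]{Primary: 05E05; Secondary: 05A30}

\begin{document}

\begin{abstract}
The Delta Conjecture of Haglund, Remmel and Wilson expresses
$\Delta'_{e_{k-1}}e_n$ in two ways as a $q,t$-weighted sum over parking
functions. Garsia, Haglund, Remmel and Yoo proved it when $q=0$ or $t=0$.
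We give a short proof of their theorem, by checking that the two sides solve
the same triangular system of linear equations. For the symmetric function side
this is one evaluation of the Cauchy formula. For the combinatorial side it
amounts to sorting a set of monomials.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Ht_\mu(X;q,t)$ for the modified Macdonald polynomials in
$X=x_1+x_2+\cdots$, and put $B_\mu(q,t)=\sum_{c\in\mu}q^{a'(c)}t^{l'(c)}$,
where $a'(c)$ and $l'(c)$ are the coarm and coleg of the cell $c$. A symmetric
function $f$ determines a linear operator $\Delta'_f$ by the rule
\[
\Delta'_f\,\Ht_\mu=f[B_\mu(q,t)-1]\,\Ht_\mu .
\]
For $1\le k\le n$ we set $\SF_{n,k}(X;q,t)=\Delta'_{e_{k-1}}e_n(X)$.

A \emph{word parking function} of size $n$ is a pair $P=(a,\sigma)$ of integer
sequences of length $n$. The \emph{area sequence} satisfies $a_1=0$ and
$0\le a_{i}\le a_{i-1}+1$. The \emph{labels} $\sigma_i$ are positive, and
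$\sigma_{i-1}<\sigma_{i}$ whenever $a_{i}=a_{i-1}+1$; such a row $i$ is a
\emph{rise}. Row $i\ge2$ is a (contractible) \emph{valley} if $a_i<a_{i-1}$, or
if $a_i=a_{i-1}$ and $\sigma_{i-1}<\sigma_i$. A pair $(i,j)$ with $i<j$ is an
\emph{inversion} if
\[
a_i=a_j \text{ and } \sigma_i<\sigma_j,\qquad\text{or}\qquad
a_i=a_j+1 \text{ and } \sigma_i>\sigma_j .
\]
Let $\dinv(P)$ be the number of inversions, $\area(P)=\sum_i a_i$ and
$x^\sigma=\prod_i x_{\sigma_i}$. The Delta Conjecture \cite{HRW} states that
$\SF_{n,k}$ is equal to each of
\begin{align}
\Rise_{n,k}(X;q,t)&=\sum_{P}q^{\dinv(P)}\,t^{\area(P)}\,x^\sigma
 \prod_{i\text{ a rise}}(1+z/t^{a_i})\Big|_{z^{n-k}},\label{eq:rise}\\
\Val_{n,k}(X;q,t)&=\sum_{P}\sum_{V}
 q^{\#\{\text{inversions }(i,j)\,:\,i\notin V\}-|V|}\,t^{\area(P)}\,x^\sigma,
 \label{eq:val}
\end{align}
where $P$ has size $n$ and $V$ runs over the sets of $n-k$ valleys of $P$.

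The case $k=n$ is the Shuffle Theorem of Carlsson and Mellit \cite{CM}. The rise
version has been proved in general, by much deeper methods than those used here,
in \cite{DM} and \cite{BHMPS}. As far as we know the valley version is still
open; see \cite{Shin}. Our subject is the theorem of Garsia, Haglund, Remmel and
Yoo \cite{GHRY} that both versions hold when $q=0$ or $t=0$. Since $\SF_{n,k}$
is symmetric in $q$ and $t$, their theorem consists of the equality
\begin{equation}\label{eq:main}
\SF_{n,k}(X;0,t)=\Rise_{n,k}(X;0,t)
\end{equation}
together with the earlier equidistribution results of \cite{RW,Wil,HRW,Rho},
which say that
\begin{equation}\label{eq:equi}
\Rise_{n,k}(X;0,t)=\Rise_{n,k}(X;t,0)=\Val_{n,k}(X;t,0)=\Val_{n,k}(X;0,t).
\end{equation}

The proof of \eqref{eq:main} in \cite{GHRY} starts from the Hall--Littlewood
expansion of the combinatorial side, a substantial theorem of Haglund, Rhoades
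and Shimozono \cite{HRS1}, and ends with a ${}_2\phi_1$ summation. A second
proof \cite{HRS2} compares recursions for the action of $e_j^\perp$ on the two
sides, using ${}_3\phi_2$ transformations. D'Adderio, Iraci and Vanden Wyngaerd
gave two more proofs, based on recursions for $h_j^\perp$
\cite[Appendix]{DIV1}, \cite{DIV2}; the latter covers the generalized Delta
Conjecture.

We prove \eqref{eq:main} in Sections \ref{sec:system} and \ref{sec:proof} by
showing that both sides solve the triangular system
\[
\sum_{k=1}^n e_k(1,t,\dots,t^{r-1})\,F_k=e_n[X(1+t+\cdots+t^{r-1})]
\qquad(r\ge1).
\]
The proof needs no recursion and no basis expansion of the combinatorial side,
nor even the fact that this side is symmetric. Section \ref{sec:others} is not
needed for \eqref{eq:main}. There we check that the other three series in
\eqref{eq:equi} solve the same system, so that \eqref{eq:equi} need not be
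quoted either.

The idea of comparing the two sides through special evaluations of a Cauchy
kernel is due to \cite{GHRY}. Indeed, up to $\omega$ and a plethystic
substitution, the inverse of our system appears in \cite[Section 4]{GHRY},
where it is derived for the Hall--Littlewood expression of \cite{HRS1}. The
coefficient of $x_1\cdots x_n$ in the system is Carlitz's identity for
$q$-Stirling numbers \cite{Car}. What we believe to be new is the observation
that the system, left uninverted, can be read off directly from the definitions
\eqref{eq:rise} and \eqref{eq:val}.

\section{Preliminaries}

Our notation for partitions and symmetric functions is that of \cite{Mac}, and
square brackets denote plethystic substitution as in \cite[Chapter 1]{Hag}. We
write $(u;t)_m=\prod_{i=0}^{m-1}(1-ut^i)$, we let $\chi(\cdot)$ be $1$ for a
true statement and $0$ for a false one, and we put
\[
A_r=1+t+\cdots+t^{r-1}.
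\]
Thus $e_n[XA_r]$ is the sum of all products of $n$ distinct monomials $t^bx_m$
with $0\le b<r$ and $m\ge1$. We use two elementary formulas. The first is the
$q$-binomial theorem, and the second comes from splitting an alphabet into two
parts:
\begin{gather}
e_m[A_s]=t^{\binom m2}\,\frac{(t^{s-m+1};t)_m}{(t;t)_m},\label{eq:binom}\\
\sum_{k\ge0}e_k[A_r]\;e_{m-k}(t^{-1},\dots,t^{-d})
 =e_m(t^{-d},t^{1-d},\dots,t^{r-1}).\label{eq:add}
\end{gather}

We also use the following classical facts about Macdonald polynomials; see
\cite[Chapter 2]{Hag}. The Schur coefficients of $\Ht_\mu$ are polynomials in
$q$ and $t$. The specializations $\Ht_\mu(X;0,t)$ are the modified
Hall--Littlewood polynomials, and form a basis over $\mathbb{Q}(t)$. We have
$\Ht_\mu(X;q,t)=\Ht_{\mu'}(X;t,q)$, which is why $\SF_{n,k}$ is symmetric in $q$
and $t$. Finally, Macdonald's Cauchy and evaluation formulas
\cite[VI (4.13), (6.17)]{Mac} take the form
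\begin{equation}\label{eq:cauchy}
e_n\!\left[\frac{XY}{(1-q)(1-t)}\right]
 =\sum_{\mu\vdash n}\frac{\Ht_\mu[X]\,\Ht_\mu[Y]}{w_\mu(q,t)},
\qquad
\Ht_\mu[1-u]=\prod_{c\in\mu}\bigl(1-uq^{a'(c)}t^{l'(c)}\bigr).
\end{equation}
Here $w_\mu(q,t)=\prod_{c\in\mu}(q^{a(c)}-t^{l(c)+1})(t^{l(c)}-q^{a(c)+1})$,
where $a(c)$ and $l(c)$ are the arm and leg of $c$. Note that
$w_\mu(0,t)\ne0$, so we may define $G_\mu=\Ht_\mu(X;0,t)/w_\mu(0,t)$.

The expansion in the next lemma is known. Grouping its terms by $\ell(\mu)$
gives the expansion that defines the functions $E_{n,k}$ of Garsia and Haglund
\cite{GH}.

\begin{lem}\label{lem:kernel}
For $r\ge1$ we have
$e_n[XA_r]=\sum_{\mu\vdash n}(t^r;t)_{\ell(\mu)}\,G_\mu$.
\end{lem}

\begin{proof}
In \eqref{eq:cauchy} take $Y=1-u$ with $u=t^r$, and set $q=0$. Only the cells in
the first column of $\mu$ contribute to the product.
\end{proof}

\section{A triangular system for $\Delta'_{e_{k-1}}e_n$ when $q=0$}
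\label{sec:system}

\begin{prop}\label{prop:system}
Fix $n\ge1$. The system
\begin{equation}\label{eq:system}
\sum_{k=1}^n e_k[A_r]\,F_k=e_n[XA_r]\qquad(r\ge1)
\end{equation}
has exactly one solution in power series $F_1,\dots,F_n$ in $x_1,x_2,\dots$ over
$\mathbb{Q}(t)$, namely $F_k=\SF_{n,k}(X;0,t)$.
\end{prop}

\begin{proof}
The coefficient $e_k[A_r]$ is zero for $k>r$ and nonzero for $k=r$, so there is
at most one solution.

Since the $\Ht_\mu$ remain a basis at $q=0$, Cramer's rule shows that the
coefficients of $e_n$ in this basis have no pole at $q=0$. We may therefore
compute $\SF_{n,k}(X;0,t)$ from the expansion of $e_n$ at $q=0$, which is the
case $r=1$ of Lemma \ref{lem:kernel}. As $B_\mu(0,t)=A_{\ell(\mu)}$, we get
\[
\SF_{n,k}(X;0,t)=\sum_{\mu\vdash n}
 e_{k-1}(t,\dots,t^{\ell(\mu)-1})\,(t;t)_{\ell(\mu)}\,G_\mu .
\]
By Lemma \ref{lem:kernel}, it remains to check that for $1\le\ell\le n$
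\[
\sum_{k=1}^n e_k[A_r]\;e_{k-1}(t,\dots,t^{\ell-1})
 =\frac{(t^r;t)_\ell}{(t;t)_\ell}.
\]
This is the $q$-Vandermonde identity. Explicitly, taking complements of subsets
gives
$e_{k-1}(t,\dots,t^{\ell-1})=t^{\binom\ell2}e_{\ell-k}(t^{-1},\dots,t^{1-\ell})$,
and both sides of this vanish for $k=0$. By \eqref{eq:add} and
\eqref{eq:binom}, the sum is
\[
t^{\binom\ell2}\,e_\ell(t^{1-\ell},\dots,t^{r-1})
 =t^{-\binom\ell2}\,e_\ell[A_{r+\ell-1}]
 =\frac{(t^r;t)_\ell}{(t;t)_\ell}.\qedhere
\]
\end{proof}

\section{The proof}\label{sec:proof}

The description of the parking functions with $\dinv=0$ below is as in
\cite[Section 4]{HRW}. The shift that follows it is the standard device of
MacMahon and of Stanley's theory of $P$-partitions \cite{Sta}.

\begin{thm}\label{thm:main}
For $1\le k\le n$ we have $\SF_{n,k}(X;0,t)=\Rise_{n,k}(X;0,t)$.
\end{thm}

\begin{proof}
We show that the series $\Rise_{n,k}(X;0,t)$ satisfy \eqref{eq:system}.

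Suppose that $a_j<a_{j-1}$ in a parking function $P$. The area sequence starts
at $0$ and goes up by at most $1$ at each step, so there is an $i<j-1$ with
$a_i=a_j$ and $a_{i+1}=a_j+1$. Since $\sigma_i<\sigma_{i+1}$, one of $(i,j)$ and
$(i+1,j)$ is an inversion. Hence $\dinv(P)=0$ if and only if $a$ is weakly
increasing and the labels weakly decrease wherever $a$ is constant, that is,
\begin{equation}\label{eq:ascent}
a_{i+1}-a_i=\chi(\sigma_i<\sigma_{i+1})\qquad(1\le i<n).
\end{equation}
So each word $\sigma$ of length $n$ labels exactly one parking function with
$\dinv=0$. Its rises have areas $1,2,\dots,a_n$, and therefore
\[
\Rise_{n,k}(X;0,t)=\sum_\sigma x^\sigma\,t^{a_1+\cdots+a_n}\,
 e_{n-k}(t^{-1},\dots,t^{-a_n}).
\]
Multiply by $e_k[A_r]$ and sum over $k$. We may apply \eqref{eq:add}, whose term
$k=0$ vanishes because $a_n<n$. Writing out $e_n(t^{-a_n},\dots,t^{r-1})$ as a
sum of monomials, we obtain
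\[
\sum_{k=1}^n e_k[A_r]\,\Rise_{n,k}(X;0,t)
 =\sum_\sigma\ \sum_{r>c_1>\cdots>c_n\ge-a_n}\ \prod_{i=1}^n
 t^{a_i+c_i}x_{\sigma_i}.
\]
Put $b_i=a_i+c_i$. By \eqref{eq:ascent} and $a_1=0$, the conditions on the $c_i$
are equivalent to
\[
r>b_1\ge\cdots\ge b_n\ge0,\qquad
\sigma_i<\sigma_{i+1}\ \text{ whenever }\ b_i=b_{i+1}.
\]
These say that $t^{b_1}x_{\sigma_1},\dots,t^{b_n}x_{\sigma_n}$ are $n$ distinct
monomials of $XA_r$, listed by decreasing power of $t$, with ties broken by
increasing subscript. Every set of $n$ such monomials has exactly one such
listing, so the sum is $e_n[XA_r]$. Proposition \ref{prop:system} now gives the
theorem.
\end{proof}

\section{The case $t=0$ and the valley version}\label{sec:others}

Together with \eqref{eq:equi}, Theorem \ref{thm:main} gives both versions of the
conjecture when $q=0$ or $t=0$. We now give direct proofs of these remaining
cases, which reprove \eqref{eq:equi}. The first is Wilson's insertion method
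\cite{Wil}, which becomes simpler once empty blocks are allowed.

\begin{prop}\label{prop:t0}
We have $\Rise_{n,k}(X;t,0)=\Val_{n,k}(X;t,0)=\SF_{n,k}(X;0,t)$.
\end{prop}

\begin{proof}
As in \cite[Section 4]{HRW}, both series are sums of
$t^{\mathrm{stat}(S)}\prod_j\prod_{m\in S_j}x_m$ over the sequences
$S=(S_1,\dots,S_k)$ of nonempty sets of positive integers of total size $n$.

In \eqref{eq:rise} a term has no area weight exactly when every row with $a_i>0$
is a rise that contributes $z/t^{a_i}$. The area sequence then consists of $k$
runs $0,1,2,\dots$, and $S_j$ is the set of labels of the $j$th run. Say that
the $h$th smallest element of a set has \emph{level} $h-1$. Then
$\mathrm{stat}$ counts the pairs $m\in S_i$, $m'\in S_j$ with $i<j$ such that
either $m<m'$ and their levels agree, or $m>m'$ and $m$ is one level above $m'$.

In \eqref{eq:val} area $0$ forces every $a_i$ to vanish. Cutting $\sigma$ before
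each row outside $V$ gives $k$ increasing words $S_j$. The counted inversions
inside these words cancel the term $-|V|$. So $\mathrm{stat}$ counts the pairs
$\min S_i$, $m'\in S_j$ with $i<j$ and $\min S_i<m'$.

Now $e_k[A_r]$ is the sum of $\prod_{j\in J}t^{r-j}$ over the $k$-subsets $J$ of
$\{1,\dots,r\}$. Place the $k$ sets in the positions $J$. In both cases the left
side of \eqref{eq:system} becomes a sum over the sequences $(S_1,\dots,S_r)$ of
possibly empty sets of total size $n$, in which the exponent of $t$ is
$\mathrm{stat}(S)+\sum_{S_j\ne\emptyset}(r-j)$.

Build such a sequence by inserting the $1$'s, then the $2$'s, and so on. Suppose
that $S_i$ contains $h_i$ letters smaller than $m$. Equal letters never form a
counted pair, so putting $m$ into $S_j$ raises the exponent by the following
amount, wherever the other copies of $m$ go:
\begin{align*}
&\#\{i<j:h_i>h_j\}+\#\{i>j:h_i\ge h_j\}&&\text{for }\Rise,\\
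&\#\{i<j:h_i>0\}+\chi(h_j=0)\,(r-j)&&\text{for }\Val.
\end{align*}
(When $h_j=0$, the second term in the first line is the contribution $r-j$.)
Each amount is the number of sets that precede $S_j$ in a total order. For
$\Rise$, order the sets by decreasing $h_i$, breaking ties from right to left.
For $\Val$, list the nonempty sets from left to right and then the empty ones
from right to left. So the $r$ amounts are $0,1,\dots,r-1$ in some order, and
inserting the $m$'s multiplies the generating function by
$\prod_{b=0}^{r-1}(1+t^bx_m)$. The degree $n$ part of the product over all $m$
is $e_n[XA_r]$, and Proposition \ref{prop:system} applies.
\end{proof}

The last case corresponds to the minimaj statistic, which was treated by Rhoades
\cite{Rho} and, by means of crystals, in \cite{BCH}. We encode each row by a
single integer, as in the affine permutation model of parking functions
\cite{GMV}. Translating these integers plays the role of the cyclic shift of
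labels in \cite{Rho}.

\begin{prop}\label{prop:val}
We have $\Val_{n,k}(X;0,t)=\SF_{n,k}(X;0,t)$.
\end{prop}

\begin{proof}
It suffices to work with $N$ variables $x_1,\dots,x_N$. Encode a row of area $a$
and label $\sigma$ by $p=Na+N-\sigma\ge0$, and let $y_p=t^ax_\sigma$ be its
weight, so that $y_{p+N}=ty_p$. Parking functions become the sequences of
nonnegative integers with $p_1<N$ and $p_{i}<p_{i-1}+N$. Row $i$ is a valley
when $p_i<p_{i-1}$, and a pair $i<j$ is an inversion when $p_j<p_i<p_j+N$.

Call $j$ a \emph{record} if $p_j\ge p_i$ for all $i<j$. A record is not a
valley, and is not the second member of any inversion. If $j$ is not a record,
then the first $i$ with $p_i>p_j$ is a record and $(i,j)$ is an inversion. Hence
the exponent of $q$ in \eqref{eq:val} is nonnegative. It is zero exactly when
$V$ is the set of all non-records and each non-record forms an inversion with
exactly one earlier record.

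Such a sequence consists of $k$ strictly decreasing runs, headed by the record
values $m_1,\dots,m_k$. With $m_0=0$, these satisfy
\begin{equation}\label{eq:records}
m_{s-1}\le m_s<m_{s-1}+N\qquad(1\le s\le k).
\end{equation}
Fix such values. Let $0\le p<m_k$, and define $s$ by $m_{s-1}\le p<m_s$; note
that $m_s<p+N$. The value $p$ may occur as a non-record in the $v$th run if and
only if $v\ge s$ and
\begin{enumerate}
\item[(i)] $v=k$ or $m_{v+1}<p+N$, so that the next run can follow;
\item[(ii)] $v=s$ or $m_{s+1}\ge p+N$, so that $p$ forms an inversion with only
one record.
\end{enumerate}
If $s<k$ and $m_{s+1}<p+N$, the only solution is $v=s$. Otherwise the only
solution is $v=k$. Thus the non-record values form an arbitrary subset of
$\{0,\dots,m_k-1\}$, and this subset determines the sequence.

Put $\Pi(b,c)=\prod_{b\le p<c}(1+y_p)$, and let
$W_k(b)=\sum y_{m_1}\cdots y_{m_k}\,\Pi(b,m_k)$, summed over the solutions of
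\eqref{eq:records} with $m_0=b$. In particular $W_0(b)=1$. We have shown that
$\Val_{n,k}(X;0,t)$ is the degree $n$ part of $W_k(0)$. We claim that
\begin{equation}\label{eq:tele}
\sum_{k\ge0}e_k[A_r]\,W_k(b)=\Pi(b,b+rN)\qquad(b,r\ge0).
\end{equation}
This is clear for $r=0$. For the inductive step we use
\[
e_k[A_{r+1}]=e_k[A_r]+t^re_{k-1}[A_r],\qquad
W_k(b)=\sum_{m=b}^{b+N-1}y_m\,\Pi(b,m)\,W_{k-1}(m).
\]
Since $t^ry_m=y_{m+rN}$, the left side of \eqref{eq:tele} for $r+1$ is
\[
\Pi(b,b+rN)+\sum_{m=b}^{b+N-1}y_{m+rN}\,\Pi(b,m+rN).
\]
This telescopes to $\Pi(b,b+(r+1)N)$, because
$y_c\,\Pi(b,c)=\Pi(b,c+1)-\Pi(b,c)$. The degree $n$ part of \eqref{eq:tele} with
$b=0$ is \eqref{eq:system}, and Proposition \ref{prop:system} applies.
\end{proof}

\end{document}
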